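\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true, linkcolor=purple, citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\one}{\boldsymbol{1}}

\title{\textbf{Roundness moduli of $L_q$ and of the Schatten classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{roundness modulus} $r_p(F)$ of a Banach space $F$ is the least $r$ such that
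\[ \E\|X-X'\|^p+\E\|Y-Y'\|^p\le r\,\E\|X-Y\|^p \]
for all independent random vectors $X,Y$ in $F$, where $X',Y'$ are independent copies. Naor and Oleszkiewicz (2020) conjectured a formula for $r_p(L_q)$. We prove that for all $p>0$ and $q\ge 1$,
\[ \log_2 r_p(L_q)=\max\left\{1,\ p-1,\ \frac pq,\ 1+p\Big(1-\frac2q\Big)\right\}. \]
This confirms the conjecture, except when $q<p<q/(q-1)$, where it corrects it. The main step is to show that $(r_p/2)^{1/p}$ is non-decreasing in $p$ for every metric space. The same formula holds for the Schatten class $S_q$ when $q\ge2$. We also prove that $r_1(S_1)\le 16/(3\sqrt3)<3.08$, answering their question of whether $r_1(S_1)<4$.
\end{abstract}

\section{Introduction}

\subsection{Notation and terminology}

Let $(M,d)$ be a metric space with at least two points, and let $0<p<\infty$. The \emph{roundness modulus} $r_p(M)$ is the least constant $r$ such that
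\begin{equation}\label{eq:roundness}
\E\, d(X,X')^p+\E\, d(Y,Y')^p\le r\,\E\, d(X,Y)^p
\end{equation}
whenever $X,X',Y,Y'$ are independent, finitely supported random points of $M$, with $X'$ distributed as $X$ and $Y'$ distributed as $Y$. In a separable Banach space, approximation by simple functions extends \eqref{eq:roundness} to all $p$-integrable random vectors.

Giving $X$ and $Y$ the same non-degenerate law shows that $r_p(M)\ge2$. The triangle inequality shows that $r_p(M)$ is finite. In particular, averaging $d(X,X')\le d(X,Y)+d(Y,X')$ and its counterpart for $d(Y,Y')$ gives
\begin{equation}\label{eq:trivial}
r_1(M)\le 4.
\end{equation}

For $1\le q<\infty$, we write $L_q=L_q[0,1]$ and $q'=q/(q-1)$, with $1'=\infty$. The \emph{Schatten class} $S_q$ consists of the compact operators on $\ell_2$ whose singular values lie in $\ell_q$, normed accordingly. Thus $S_1$ is the \emph{trace class}. The space of all compact operators is denoted by $S_\infty$.

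The all-ones vector is $\one$, and $I$ is the identity matrix or operator. A real vector $\y$ has positive and negative parts $\y^+$ and $\y^-$, so that $\y=\y^+-\y^-$ and $|\y|=\y^++\y^-$. We call a real matrix $A$ \emph{admissible} if it is symmetric, with non-negative entries and zero diagonal. For $\theta>0$, its entrywise power is $A^{\circ\theta}:=(A_{uv}^\theta)$.

\subsection{Motivation and main results}

Inequality \eqref{eq:roundness} with $r=2$ is the \emph{generalized roundness} inequality, which Enflo \cite{Enflo} introduced to solve a problem of Smirnov. By results of Schoenberg \cite{Schoenberg} and Lennard--Tonge--Weston \cite{LTW}, it holds exactly when $(M,d^{p/2})$ embeds isometrically into a Hilbert space. Larger values of $r$ appear in the work of Bartal--Linial--Mendel--Naor \cite{BLMN} on metric Ramsey problems. Naor--Oleszkiewicz \cite{NO} studied the best constant for Banach spaces and obtained the following bounds by complex interpolation.

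\begin{theorem}[Naor--Oleszkiewicz {\cite[Theorems 1.2 and 1.5]{NO}}]\label{thm:NO}
Let $1\le p,q<\infty$.
\begin{enumerate}[$(i)$]
\item We have
\[
\log_2 r_p(L_q)\le
\begin{cases}
p-1 & \text{if } p\ge\max\{q,q'\};\\
1+p(1-2/q) & \text{if } q'\le p\le q;\\
2-p/q & \text{if } p\le q'\le 2;\\
p/q & \text{if } q\le p\le q';\\
1 & \text{if } p\le q\le 2,
\end{cases}
\]
with equality in the first, second and fifth cases.
\item Let $[F,H]_\theta$ be a complex interpolation space between a Banach space $F$ and a Hilbert space $H$. If $\frac{2}{2-\theta}\le p\le\frac2\theta$, then $r_p([F,H]_\theta)\le 2^{1+(1-\theta)p}$.
\end{enumerate}
\end{theorem}

They expected that the third and fourth bounds in $(i)$ could be improved.

\begin{conjecture}[Naor--Oleszkiewicz {\cite[Conjecture 1.3]{NO}}]\label{conj:NO}
For all $1\le p,q<\infty$,
\[ \log_2 r_p(L_q)=\max\left\{1,\ p-1,\ 1+p\Big(1-\frac2q\Big)\right\}. \]
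\end{conjecture}

They proved that the right-hand side is a lower bound. The undecided cases include that of first moments for every $q>2$, where their estimates are
\[ 2^{2-2/q}\le r_1(L_q)\le 2^{2-1/q}. \]
We know of no later improvement. Our main result determines $r_p(L_q)$ in all cases.

\begin{theorem}\label{thm:main}
For all $0<p<\infty$ and $1\le q<\infty$,
\begin{equation}\label{eq:main}
\log_2 r_p(L_q)=\max\left\{1,\ p-1,\ \frac pq,\ 1+p\Big(1-\frac2q\Big)\right\}.
\end{equation}
If $q\ge2$, then $r_p(S_q)=r_p(L_q)$.
\end{theorem}

The term $p/q$ exceeds the other three exactly when $q<p<q'$. In that range Conjecture \ref{conj:NO} fails, because of a four-point example, and everywhere else it is true. The substance of Theorem \ref{thm:main} is the upper bound for $q>2$ and $p<q'$. We deduce it from a statement about arbitrary metric spaces.

\begin{theorem}\label{thm:monotone}
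For every metric space $M$ with at least two points and all $0<p<s<\infty$,
\[ \left(\frac{r_p(M)}{2}\right)^{1/p}\le\left(\frac{r_s(M)}{2}\right)^{1/s}. \]
\end{theorem}

The case $r_s(M)=2$ is the classical fact that generalized roundness passes to smaller exponents \cite{LTW, Schoenberg}. Its proof rests on the isometric Hilbert space embedding, which does not exist when $r_s(M)>2$.

Our approach shares a decomposition with Kumar--Patra \cite{KP}, who proved a conjecture of Byrne--Johnston--Schildkraut--Tait \cite{BJST} on the normalized distance Laplacian. They split a vector $\y\perp\one$ into its positive and negative parts. These have equal mass, so the quadratic form of a distance matrix at $\y$ can be controlled by comparing distances within the two parts to distances between them. In our notation, that comparison is a refinement of \eqref{eq:trivial}. We use the same correspondence in the opposite direction. After the distances between the two parts are rescaled, \eqref{eq:roundness} says that a quadratic form is non-positive on the vectors $\y\perp\one$ with a given sign pattern. Any zero of such a form has a support on which Schoenberg's theory applies, and this is enough to lower the exponent.

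Naor--Oleszkiewicz singled out the noncommutative case as especially interesting. They deduced from work of Bri\"et--Regev--Saket \cite{BRS} that $r_1(S_1)\ge2\sqrt2$, whereas $r_1(L_1)=2$. Their only upper bound for $r_1(S_1)$ was \eqref{eq:trivial}.

\begin{question}[Naor--Oleszkiewicz {\cite[Question 1.4]{NO}}]\label{q:NO}
What is the value of $r_1(S_1)$? Is it, at least, strictly less than $4$?
\end{question}

We answer the second part.

\begin{theorem}\label{thm:trace}
The trace class satisfies
\[ r_1(S_1)\le\frac{16}{3\sqrt3}\approx3.079. \]
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:monotone} are proved in Section \ref{sec:main}, and Theorem \ref{thm:trace} in Section \ref{sec:trace}.

\subsection{Further discussion}

Theorem \ref{thm:monotone} removes the lower restriction on $p$ from Theorem \ref{thm:NO}$(ii)$. Together with \eqref{eq:trivial}, it also gives
\[ r_p(M)\le 2^{1+p}\qquad(0<p\le1) \]
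for every metric space, where the triangle inequality for $d^p$ gives only $4$. The uniform distributions on the two sides of $K_{n,n}$, as $n\to\infty$, show that $2^{1+p}$ is optimal.

Our results also give sharp spectral bounds. Take a finite subset of $M$ with at least two points. Let $D=(d(u,v)^p)$, let $T$ be the diagonal matrix of its row sums, and let $\partial_2$ be the second smallest eigenvalue of $T^{-1/2}(T-D)T^{-1/2}$. Put $r=r_p(M)$. For $\y\perp\one$, applying \eqref{eq:roundness} to the normalizations of $\y^+$ and $\y^-$ gives
\[ \y^\top D\y\le\frac{r-2}{r+2}\,|\y|^\top D|\y|\le\frac{r-2}{r+2}\,\y^\top T\y, \]
where the last step holds because $T-D$ is positive semidefinite. As in \cite{BJST, KP}, the Courant--Fischer theorem on the subspace $T^{1/2}\one^\perp$ yields $\partial_2\ge4/(2+r)$. For $p=1$ and subsets of $L_q$ or $S_q$ with $q\ge2$, the universal constant $2/3$ of \cite{KP} therefore improves to
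\[ \partial_2\ge\frac{2}{1+2^{1-2/q}}. \]
This is asymptotically attained by the $2n$ points in the last example of Claim \ref{claim:lower}; the eigenvector is $+1$ on one half of the points and $-1$ on the other.

We have not determined $r_1(S_1)$, which now lies between $2.828$ and $3.080$. We expect the lower bound to be the answer to the first part of Question \ref{q:NO}.

\begin{conjecture}
We have $r_1(S_1)=2\sqrt2$.
\end{conjecture}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:monotone}}\label{sec:main}

Let $V=V^+\sqcup V^-$, where $V^+$ and $V^-$ are finite and non-empty. Define
\[
\Omega:=\Big\{\y\in\R^V:\ y_u\ge0 \text{ on } V^+,\quad y_v\le0\text{ on }V^-,\quad \one^\top\y^+=\one^\top\y^-=1\Big\}.
\]
This set is compact. Its elements correspond to pairs consisting of a probability distribution on $V^+$ and one on $V^-$.

We use the following theorem of Schoenberg \cite{Schoenberg}: if $B$ is admissible and $\w^\top B\w\le0$ for all $\w\perp\one$, then the matrix $(e^{-\lambda B_{uv}})$ is positive semidefinite for every $\lambda>0$.

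Our first claim concerns the zeros of a form that is non-positive on $\Omega$. The perturbation in its proof is familiar from the theory of copositive forms (see \cite{Diananda}), and the integral formula from that of conditionally positive definite functions (see \cite{Micchelli}).

\begin{claim}\label{claim:zero}
Let $B$ be an admissible matrix indexed by $V$, with $\z^\top B\z\le0$ for all $\z\in\Omega$. If $\y\in\Omega$ and $\y^\top B\y=0$, then
\[ \y^\top B^{\circ\alpha}\y\ge0\qquad\text{for all }1<\alpha<2. \]
\end{claim}

\begin{proof}
Let $S=\supp(\y)$, and let $\w\perp\one$ be any vector supported in $S$. For small $\eta>0$, each of the vectors $\y\pm\eta\w$ has the same sign pattern as $\y$. Each is orthogonal to $\one$, so its positive and negative parts have the same non-zero mass. Hence each is a positive multiple of an element of $\Omega$. Since $\y^\top B\y=0$, we obtain
\[
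2\eta^2\,\w^\top B\w=(\y+\eta\w)^\top B(\y+\eta\w)+(\y-\eta\w)^\top B(\y-\eta\w)\le0 .
\]
Schoenberg's theorem therefore applies to the principal submatrix of $B$ indexed by $S$, and gives
\begin{equation}\label{eq:gaussian}
\sum_{u,v\in S}y_uy_v\,e^{-\lambda B_{uv}}\ge0\qquad(\lambda>0).
\end{equation}

For $1<\alpha<2$, the constant $c_\alpha:=\int_0^\infty(e^{-\lambda}-1+\lambda)\lambda^{-1-\alpha}\,d\lambda$ is finite and positive. A change of variables shows that
\[ c_\alpha t^\alpha=\int_0^\infty\big(e^{-\lambda t}-1+\lambda t\big)\frac{d\lambda}{\lambda^{1+\alpha}}\qquad(t\ge0). \]
Applying this to each entry of $B$, we get
\[
c_\alpha\,\y^\top B^{\circ\alpha}\y=\int_0^\infty\Big(\sum_{u,v\in S}y_uy_v\,e^{-\lambda B_{uv}}-(\one^\top\y)^2+\lambda\,\y^\top B\y\Big)\frac{d\lambda}{\lambda^{1+\alpha}}.
\]
The second and third terms of the integrand vanish, and the first is non-negative by \eqref{eq:gaussian}.
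\end{proof}

\begin{claim}\label{claim:power}
Let $A$ be an admissible matrix indexed by $V$, with $\y^\top A\y\le0$ for all $\y\in\Omega$. Then
\[ \y^\top A^{\circ\theta}\y\le0\qquad\text{for all }\y\in\Omega\text{ and }0<\theta<1. \]
\end{claim}

\begin{proof}
Suppose first that $\y^\top A\y<0$ for all $\y\in\Omega$. As $\Omega$ is compact, the function
\[ g(\theta):=\max_{\y\in\Omega}\ \y^\top A^{\circ\theta}\y \]
is continuous on $(0,1]$, and $g(1)<0$. Assume that $g(\theta_0)\ge0$ for some $\theta_0\in(0,1)$. Then $g$ has a largest zero $\tau\in[\theta_0,1)$, and
\begin{equation}\label{eq:negative}
g(\theta)<0\qquad\text{for all }\tau<\theta\le1.
\end{equation}
The matrix $B=A^{\circ\tau}$ and a vector $\y\in\Omega$ attaining $g(\tau)=0$ satisfy the hypotheses of Claim \ref{claim:zero}. Choose $\alpha\in(1,2)$ with $\alpha\tau\le1$. Then
\[ g(\alpha\tau)\ge\y^\top B^{\circ\alpha}\y\ge0, \]
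contradicting \eqref{eq:negative}. So $g<0$ on $(0,1]$.

In general, let $A_\varepsilon:=A+\varepsilon(\one\one^\top-I)$ with $\varepsilon>0$. This matrix is admissible, and
\[ \y^\top A_\varepsilon\y=\y^\top A\y-\varepsilon\|\y\|_2^2<0\qquad(\y\in\Omega). \]
By the first case, $\y^\top A_\varepsilon^{\circ\theta}\y<0$ for all $\y\in\Omega$ and $0<\theta<1$. Now let $\varepsilon\to0$.
\end{proof}

\begin{claim}\label{claim:monotone}
For $0<p<s$, we have $r_p(M)\le2\,(r_s(M)/2)^{p/s}$.
\end{claim}

\begin{proof}
Put $K=r_s(M)/2$. Let $(x_u)_{u\in V^+}$ and $(x_v)_{v\in V^-}$ be any two finite non-empty families of points of $M$. The index sets are disjoint, but the families may share points. Define an admissible matrix $A$ by
\[
A_{uv}:=
\begin{cases}
d(x_u,x_v)^s & \text{if } u,v\in V^+\text{ or }u,v\in V^-;\\
K\,d(x_u,x_v)^s & \text{otherwise}.
\end{cases}
\]
Given $\y\in\Omega$, draw $u$ from $\y^+$ and $v$ from $\y^-$ independently, and set $X=x_u$ and $Y=x_v$. For every $\theta>0$,
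\begin{equation}\label{eq:dictionary}
\y^\top A^{\circ\theta}\y=\E\,d(X,X')^{s\theta}+\E\,d(Y,Y')^{s\theta}-2K^\theta\,\E\,d(X,Y)^{s\theta}.
\end{equation}
For $\theta=1$, this is non-positive on all of $\Omega$, by the definition of $r_s(M)$. By Claim \ref{claim:power}, the same holds for $\theta=p/s$. Every pair of finitely supported laws on $M$ arises in this way, so $r_p(M)\le2K^{p/s}$.
\end{proof}

This proves Theorem \ref{thm:monotone}. For the rest of the section, let $C(p,q)$ denote the right-hand side of \eqref{eq:main}.

\begin{claim}\label{claim:upper}
We have $r_p(L_q)\le2^{C(p,q)}$. If $q\ge2$, then also $r_p(S_q)\le2^{C(p,q)}$.
\end{claim}

\begin{proof}
Let $F=L_q$, or let $F=S_q$ with $q\ge2$. We first check that
\begin{equation}\label{eq:large_p}
\log_2r_p(F)\le\max\{p-1,\ p/q\}\qquad\text{for }p\ge q.
\end{equation}
For $L_q$, this is contained in the first and fourth cases of Theorem \ref{thm:NO}$(i)$. For $S_q$, put $\theta=2/p$. Since $2\le q\le p$, there is $t\in[2,\infty]$ with $\frac1q=\frac{1-\theta}{t}+\frac\theta2$. Then $S_q=[S_t,S_2]_\theta$ isometrically (see \cite{PX}), and Theorem \ref{thm:NO}$(ii)$ gives $r_p(S_q)\le2^{p-1}$.

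It remains to treat $p<q$. Taking the exponent $q$ in \eqref{eq:large_p} gives $r_q(F)/2\le2^{\max\{q-2,\,0\}}$. By Claim \ref{claim:monotone} with $s=q$,
\[ \log_2r_p(F)\le1+\frac pq\max\{q-2,\ 0\}=\max\left\{1+p\Big(1-\frac2q\Big),\ 1\right\}\le C(p,q). \qedhere \]
\end{proof}

The lower bounds other than $2^{p/q}$ were proved for $p\ge1$ in \cite{NO}. We give all the examples, since they are short.

\begin{claim}\label{claim:lower}
Both $r_p(L_q)$ and $r_p(S_q)$ are at least $2^{C(p,q)}$.
\end{claim}

\begin{proof}
Both spaces contain $\ell_q^N$ isometrically for every $N$, so it suffices to give examples there. We already know that $r_p\ge2$. Taking $X$ uniform on $\{-1,1\}$ and $Y=0$ gives $r_p\ge2^{p-1}$.

Next, let $X$ be uniform on $\{(0,0),(1,1)\}$ and let $Y$ be uniform on $\{(1,0),(0,1)\}$ in $\ell_q^2$. Then $\|X-Y\|_q=1$ always, while
\[ \E\|X-X'\|_q^p=\E\|Y-Y'\|_q^p=\tfrac12\cdot2^{p/q}. \]
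Hence $r_p\ge2^{p/q}$.

Finally, let $G$ be the $L_q$ space of the uniform probability measure on $\{-1,1\}^n$, and let $\varepsilon_1,\ldots,\varepsilon_n\in G$ be the coordinate functions. In $G\oplus_qG$, let $X$ be uniform on the $n$ points $(\varepsilon_i,0)$, and let $Y$ be uniform on the $n$ points $(0,\varepsilon_i)$. Then $\|X-Y\|_q=2^{1/q}$ always, and $\|\varepsilon_i-\varepsilon_j\|_q=2^{1-1/q}$ for $i\ne j$. Therefore
\[ r_p\ge2\Big(1-\frac1n\Big)2^{p(1-2/q)}, \]
and we let $n\to\infty$.
\end{proof}

Theorem \ref{thm:main} follows from Claims \ref{claim:upper} and \ref{claim:lower}.

\section{Proof of Theorem \ref{thm:trace}}\label{sec:trace}

Let $X$ take the values $x_u\in S_1$ with probabilities $\mu_u$ for $u\in V^+$, and let $Y$ take the values $x_v\in S_1$ with probabilities $\nu_v$ for $v\in V^-$. In this section, $u$ and $w$ range over $V^+$, and $v$ ranges over $V^-$. We write $\|\cdot\|_1$ for the trace norm, $\|\cdot\|$ for the operator norm and $\preceq$ for the positive semidefinite order. Recall that $|\tr(Ux)|\le\|x\|_1$ whenever $\|U\|\le1$, and that $\tr(Ux)=\|x\|_1$ for some such $U$.

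We express the distances within $V^+$ and within $V^-$ by duality, and then transfer the dual operators to the pairs between $V^+$ and $V^-$.

\begin{claim}\label{claim:dual}
There are operators $A_u$ and $B_v$ of norm at most $1$ such that
\begin{gather}
\E\|X-X'\|_1=2\sum_u\mu_u\tr(A_ux_u),\qquad \E\|Y-Y'\|_1=2\sum_v\nu_v\tr(B_vx_v),\label{eq:norming}\\
\sum_u\mu_uA_u=0,\qquad\sum_v\nu_vB_v=0,\label{eq:centred}\\
\sum_u\mu_uA_uA_u^*\preceq\tfrac12I,\qquad\sum_v\nu_vB_v^*B_v\preceq\tfrac12I.\label{eq:variance}
\end{gather}
\end{claim}

\begin{proof}
Choose operators $U_{uw}$ with $\|U_{uw}\|\le1$ and $\tr\big(U_{uw}(x_u-x_w)\big)=\|x_u-x_w\|_1$. By making one choice for each unordered pair and setting $U_{uu}=0$, we can arrange that $U_{wu}=-U_{uw}$. Put
\[ A_u:=\sum_w\mu_wU_{uw}. \]
Then $\|A_u\|\le1$, and antisymmetry gives the first identities in \eqref{eq:norming} and \eqref{eq:centred}.

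Let $\Gamma:=\sum_u\mu_uA_uA_u^*$. Using antisymmetry for the first sum below and \eqref{eq:centred} for the second, we find
\[ \sum_{u,w}\mu_u\mu_w\,U_{uw}(A_u-A_w)^*=2\Gamma,\qquad\sum_{u,w}\mu_u\mu_w(A_u-A_w)(A_u-A_w)^*=2\Gamma. \]
Consequently,
\begin{align*}
0&\preceq\sum_{u,w}\mu_u\mu_w(U_{uw}-A_u+A_w)(U_{uw}-A_u+A_w)^*\\
&=\sum_{u,w}\mu_u\mu_w\,U_{uw}U_{uw}^*-2\Gamma\ \preceq\ I-2\Gamma.
\end{align*}
Thus $\Gamma\preceq\frac12I$. The operators $B_v$ are obtained from $Y$ in the same way. Applying the last computation to their adjoints gives the second inequality in \eqref{eq:variance}.
\end{proof}

Testing $x_u-x_v$ against the contraction $\frac12(A_u-B_v)$ recovers the bound \eqref{eq:trivial}. We use \eqref{eq:variance} to build a better contraction. Adjusting a dual element by functional calculus is in the spirit of the proofs of the noncommutative Khintchine inequalities by Haagerup--Musat \cite{HM}.

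\begin{claim}\label{claim:transfer}
There are operators $W_{uv}$ of norm at most $1$ such that
\[ \sum_v\nu_vW_{uv}=\frac{3\sqrt3}{8}A_u\quad\text{for all }u,\qquad\sum_u\mu_uW_{uv}=-\frac{3\sqrt3}{8}B_v\quad\text{for all }v. \]
\end{claim}

\begin{proof}
Let
\[ N_+:=I-\tfrac12\sum_u\mu_uA_uA_u^*,\qquad N_-:=I-\tfrac12\sum_v\nu_vB_v^*B_v. \]
By \eqref{eq:variance}, we have $N_\pm\succeq\frac34I$. So both operators are invertible and $\|\frac34N_\pm^{-1}\|\le1$. Define
\[ P_u:=\tfrac34\big(I-\tfrac12A_uA_u^*\big)N_+^{-1},\qquad Q_v:=\tfrac34N_-^{-1}\big(I-\tfrac12B_v^*B_v\big). \]
Then
\begin{equation}\label{eq:means}
\sum_u\mu_uP_u=\sum_v\nu_vQ_v=\tfrac34I.
\end{equation}
Moreover, $P_uP_u^*\preceq(I-\frac12A_uA_u^*)^2$ and $Q_v^*Q_v\preceq(I-\frac12B_v^*B_v)^2$. The spectra of $A_uA_u^*$ and $B_v^*B_v$ lie in $[0,1]$, and on this interval
\[ \frac{3t}{4}+\Big(1-\frac t2\Big)^2=1-\frac{t(1-t)}4\le1. \]
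It follows that
\begin{equation}\label{eq:row_column}
\tfrac34A_uA_u^*+P_uP_u^*\preceq I,\qquad Q_v^*Q_v+\tfrac34B_v^*B_v\preceq I.
\end{equation}
Now set
\[
W_{uv}:=\frac{\sqrt3}{2}\big(A_uQ_v-P_uB_v\big)=
\begin{pmatrix}\frac{\sqrt3}{2}A_u&P_u\end{pmatrix}
\begin{pmatrix}Q_v\\[2pt]-\frac{\sqrt3}{2}B_v\end{pmatrix}.
\]
By \eqref{eq:row_column}, the row and the column both have norm at most $1$, so $\|W_{uv}\|\le1$. The two averages of $W_{uv}$ are as stated, by \eqref{eq:centred} and \eqref{eq:means}.
\end{proof}

Using Claim \ref{claim:transfer} and then \eqref{eq:norming}, we conclude that
\begin{align*}
\E\|X-Y\|_1&\ge\Big|\sum_{u,v}\mu_u\nu_v\tr\big(W_{uv}(x_u-x_v)\big)\Big|\\
&=\frac{3\sqrt3}{8}\,\Big|\sum_u\mu_u\tr(A_ux_u)+\sum_v\nu_v\tr(B_vx_v)\Big|\\
&=\frac{3\sqrt3}{16}\Big(\E\|X-X'\|_1+\E\|Y-Y'\|_1\Big).
\end{align*}
This proves Theorem \ref{thm:trace}.

\section*{AI statement}

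The proofs and the text of this paper were produced by an AI system.

\end{document}
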